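\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\newtheorem*{claim3}{Claim 3}
\newtheorem*{claim4}{Claim 4}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\A{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\X{\mathfrak{X}}
\def\G{\Gamma}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Association schemes whose order has a large prime factor]
{Association schemes and distance-regular graphs whose order has a large prime factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

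\begin{abstract}
By theorems of Wielandt and Neumann, a primitive permutation group of degree $2p$ or $3p$, where $p$ is a large prime, is doubly transitive unless $p$ is a value of one of a few quadratic polynomials. We prove theorems of this kind for order $mp$, where $m$ is arbitrary and no group is assumed. For each $m$, only finitely many primitive distance-regular graphs of diameter and valency at least $3$ have order $mp$. For large $p$, the primitive strongly regular graphs of order $mp$ are conference graphs or satisfy one of finitely many explicit quadratic conditions. For fixed $m$ and $r$, and all but $O(X^{1/2+\varepsilon})$ primes $p \le X$, every primitive association scheme of order $mp$ and rank at most $r$ is commutative and pseudocyclic. As an application, for each $r$, a positive proportion of the positive integers are not the order of any primitive association scheme of rank between $3$ and $r$.
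\end{abstract}
\maketitle

%--------------------------------------------------------------------%
\section{Introduction}\label{sec:intro}

Association schemes are understood to be finite, and they need not be commutative. Thus a \emph{scheme} $\X$ on a set $\Omega$ is a partition of $\Omega \times \Omega$ into relations $R_0,\ldots,R_d$ such that $R_0$ is the diagonal, the transpose of each $R_i$ is some $R_j$, and the adjacency matrices $A_0=I,A_1,\ldots,A_d$ satisfy
$$
A_iA_j=\sum_{l=0}^d p_{ij}^l A_l
$$
for some integers $p_{ij}^l$. The \emph{order} of $\X$ is $|\Omega|$, its \emph{rank} is $d+1$, and the \emph{valency} $k_i$ is the row sum of $A_i$. The scheme is \emph{primitive} if $R_0$ and $\Omega \times \Omega$ are the only unions of its relations that are equivalence relations. A commutative scheme is \emph{pseudocyclic} if its non-principal characters have the same multiplicity. The two main sources of schemes are the orbitals of transitive permutation groups and the distance relations of distance-regular graphs, see~\cite{BI,BCN}.

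Let $p$ be a prime. Wielandt~\cite{W56} proved that a primitive group of degree $2p$ is either doubly transitive, or has rank $3$ and $p=2a^2+2a+1$. Neumann~\cite{N} obtained a similar theorem for degree $3p$, with three quadratic polynomials and three sporadic primes. Kov\'acs, Maru\v{s}i\v{c} and Muzychuk~\cite{KMM}, following Bannai and Ito~\cite{BI}, took up the question of which theorems of this kind are really theorems on association schemes. They extended Wielandt's theorem to the schemes of order $2p^e$, $p$ odd, having an automorphism with two cycles of length $p^e$. Anagnostopoulou-Merkouri and Cameron~\cite{AC} pointed out that the proofs of Wielandt and Neumann consist of two steps.
\medskip

\begin{tabular}{lp{12cm}}
{\bf Step~1.} & Determine the degrees of the constituents of the permutation character. They turn out to be linear expressions in $p$. \\[1ex]
{\bf Step~2.} & Deduce the possible subdegrees and the possible values of $p$.
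\end{tabular}
\medskip

\noindent They showed that Step~2 of Neumann's proof, like that of Wielandt's, needs no group once the degrees are prescribed. Step~1, however, relies on an element of order $p$. The closest result known to us that assumes neither automorphisms nor prescribed multiplicities is the theorem of Hanaki and Uno~\cite{HU}: in a scheme of order $p$ the non-principal characters are algebraically conjugate, and so the scheme is commutative and pseudocyclic.

Our aim is to carry out both steps without a group, for order $mp$ with an arbitrary cofactor $m$. The facts on characters that we need are collected in Section~\ref{sec:char}.
\medskip

Section~\ref{sec:main1} supplies Step~1. The lower bound on the multiplicities in the following theorem plays the role that the bound of Feit and Thompson~\cite{FT} on character degrees plays for groups.

\begin{thm}\label{main1}
Let $\X$ be a primitive scheme of rank $r$ and order $n=mp$, where $p$ is a prime, and let $h=\min\{3^{r/3},r^m\}$. If
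\begin{equation}\label{eq:large}
p>2h^7r^6m^4,
\end{equation}
then the following hold.
\begin{enumerate}[(1)]
\item There is an integer $b$, $1 \le b \le h$, such that the multiplicity $m_\chi$ of every non-principal irreducible character $\chi$ satisfies $m_\chi \ge p/(2h)$ and $bm_\chi \equiv a_\chi \pmod p$ for some integer $a_\chi$ with $|a_\chi| \le h$.
\item $k_i \ge p/(2h)$ for all $i \ge 1$.
\item $p_{ij}^l \ge k_ik_j/(2n)$ for all $i,j,l \ge 1$.
\end{enumerate}
\end{thm}

Note that, for fixed $m$, condition \eqref{eq:large} allows the rank to be as large as a fixed power of $p$.
\medskip

In Section~\ref{sec:main2} we turn to Step~2 for schemes of bounded rank. It turns out that the conclusion of the Hanaki--Uno theorem persists, apart from a set of orders that is about as sparse as the set of values of a quadratic polynomial.

\begin{thm}\label{main2}
For every $r \ge 2$ and $\varepsilon>0$ there is $\delta>0$ such that the following holds for all but $O(X^{1/2+\varepsilon})$ of the integers $n \le X$ that have a prime factor larger than $n^{1-\delta}$. In every primitive scheme of order $n$ and rank at most $r$, the non-principal irreducible characters are algebraically conjugate. Every such scheme is commutative and pseudocyclic, and it has rank $2$ if $n \equiv 2 \pmod 4$.

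In particular, for fixed $m$ and $r$, this holds for $n=mp$ and all but $O(X^{1/2+\varepsilon})$ primes $p \le X$.
\end{thm}

Cameron, Neumann and Teague~\cite{CNT} proved, using the classification of finite simple groups, that for almost all $n$ the only primitive groups of degree $n$ are the symmetric and the alternating group. Theorem~\ref{main2} yields a weaker statement of this type for schemes.

\begin{thm}\label{main3}
For every $r \ge 3$, the positive integers that are not the order of any primitive scheme of rank between $3$ and $r$ form a set of positive lower density.
\end{thm}

Section~\ref{sec:main4} deals with distance-regular graphs. Here no bound on the rank is needed, and the quadratic polynomials can be written down. We use the terminology of~\cite{BCN}.

\begin{thm}\label{main4}
For every $m \ge 1$ there is a constant $p_0(m)$ with the following property. If $p>p_0(m)$ is a prime, then every non-bipartite distance-regular graph with $mp$ vertices and valency $k \ge 3$ is one of the following.
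\begin{enumerate}[(1)]
\item A complete graph or a complete multipartite graph.
\item A conference graph.
\item A primitive strongly regular graph with multiplicities $1$, $(m-j)p-1$ and $jp$ and with valency $k=up+\theta$, where $j,u \in \{1,\ldots,m-1\}$, $\theta$ is an integral eigenvalue, and
\begin{equation}\label{eq:quadratic}
ju(m-u)\,p=(m\theta+u)^2-jm\,\theta(\theta+1).
\end{equation}
\item An antipodal graph of diameter $3$.
\end{enumerate}
In particular, only finitely many primitive distance-regular graphs of diameter and valency at least $3$ have order $m$ times a prime.
\end{thm}

For $m=2$, equation \eqref{eq:quadratic} is Wielandt's condition $p=2\theta^2+2\theta+1$. For $m=3$ it becomes, up to complementation, $2p=6\theta^2+3\theta+1$ or $4p=3\theta^2+1$. These are the equations that give Neumann's polynomials (cf.~\cite{AC}).

\begin{rem}\label{rem:sharp}
Some lower bound on $p$ is necessary in Theorem~\ref{main4}, as is shown by the Perkel graph on $3 \cdot 19$ vertices. The pseudocyclic alternative in Theorem~\ref{main2} occurs whenever there is a doubly regular tournament of order $n$. For every odd prime power $q$ there is a primitive strongly regular graph on $q^2+1$ vertices (see~\cite{BVM}). Thus the exponent $1/2$ in Theorem~\ref{main2} is best possible, provided that $q$ and $(q^2+1)/2$ are both prime as often as the Bateman--Horn conjecture predicts.

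We have not been able to remove the bound on the rank from Theorems~\ref{main2} and~\ref{main3}. Nor do we know whether, for fixed $m$ and $r$, the exceptional primes in Theorem~\ref{main2} are covered by finitely many quadratic polynomials.
\end{rem}

%--------------------------------------------------------------------%
\section{Characters of association schemes}\label{sec:char}

Let $\X$ be a scheme of order $n \ge 2$ and rank $r=d+1$, and let
$$
\A=\Span_{\Z}\{A_0,\ldots,A_d\}.
$$
The ring $\A$ is closed under transposition and under the entrywise product $\circ$. Since $\tr(A_iA_j^T)=\delta_{ij}nk_i$, we have
\begin{equation}\label{eq:trace}
\tr(A_iY) \equiv 0 \pmod{nk_i} \quad \text{for all } Y \in \A \text{ and } 0 \le i \le d.
\end{equation}

The following facts can be found in~\cite{Ha,Hi}. The algebra $\C\A$ is semisimple, and so $\sum_\chi \chi(I)^2=r$, where $\chi$ runs over its irreducible characters. We have $\chi(A_i^T)=\overline{\chi(A_i)}$, and $\tr=\sum_\chi m_\chi\chi$ for positive integers $m_\chi$, called the \emph{multiplicities}. If $\rho_\chi$ is a representation affording $\chi$, then
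\begin{equation}\label{eq:rank}
\rk Y=\sum_\chi m_\chi \rk \rho_\chi(Y) \quad \text{for all } Y \in \C\A.
\end{equation}
The central idempotent belonging to $\chi$ is
$$
E_\chi=\frac{m_\chi}{n}\sum_{i=0}^d \frac{\overline{\chi(A_i)}}{k_i}A_i,
$$
and it is an orthogonal projection of rank $m_\chi\chi(I)$. The \emph{principal character} $A_i \mapsto k_i$ has multiplicity $1$. Its idempotent is $J/n$, where $J$ is the all-ones matrix. For linear functionals $\phi,\psi$ on $\C\A$ put
$$
\ip{\phi}{\psi}=\sum_{i=0}^d \frac{\phi(A_i)\overline{\psi(A_i)}}{k_i}
\quad\text{and}\quad \|\phi\|^2=\ip{\phi}{\phi}.
$$
Distinct irreducible characters are orthogonal, and $\|\chi\|^2=n\chi(I)/m_\chi$.

Algebraically conjugate characters have the same multiplicity. We number the classes of algebraically conjugate irreducible characters by $0,1,\ldots,s$, so that class $0$ consists of the principal character. Let $T_\alpha$ be the sum of the characters in class $\alpha$, let $m_\alpha$ be their common multiplicity, and let $w_\alpha=T_\alpha(I)$. Then $T_\alpha$ takes integer values on $\A$, and
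\begin{equation}\label{eq:orth}
\tr=\sum_{\alpha=0}^s m_\alpha T_\alpha, \qquad
\sum_{\alpha=0}^s w_\alpha \le r, \qquad
\ip{T_\alpha}{T_\beta}=\delta_{\alpha\beta}\frac{nw_\alpha}{m_\alpha}.
\end{equation}

The congruences between the $T_\alpha$ are governed by Brauer's decomposition numbers. What matters for us is that these numbers are small compared with $p$.

\begin{lem}\label{decomp}
Suppose that $n=mp$ for a prime $p$, and let $h=\min\{3^{r/3},r^m\}$. There exist positive integers $z_1,\ldots,z_t$ and a matrix $D=(d_{\alpha j})$ of non-negative integers, with rows $D_0,\ldots,D_s$ and $t$ columns, such that the following hold.
\begin{enumerate}[(1)]
\item $\sum_j d_{\alpha j}z_j=w_\alpha$ for every $\alpha$.
\item For integers $c_0,\ldots,c_s$, all values of $\sum_\alpha c_\alpha T_\alpha$ on $\A$ are divisible by $p$ if and only if $\sum_\alpha c_\alpha D_\alpha \equiv 0 \pmod p$.
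\item $\sum_\alpha m_\alpha D_\alpha \equiv 0 \pmod p$.
\item Every minor of $D$ has absolute value at most $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a number field over which all the $\rho_\chi$ can be written, and let $\mathcal{O}$ be the localisation of its ring of integers at a prime ideal containing $p$. As $\mathcal{O}$ is a principal ideal domain, we may assume that the matrices $\rho_\chi(A_i)$ have entries in $\mathcal{O}$. Let $F$ be an algebraic closure of the residue field of $\mathcal{O}$. Reducing $\rho_\chi$ gives a module for $F \otimes \A$. Let $S_1,\ldots,S_t$ be the non-isomorphic composition factors of all these modules, let $z_j=\dim S_j$, and let $\phi_j$ be the trace function of $S_j$. Define $d_{\alpha j}$ to be the total number of occurrences of $S_j$ in the reductions of the representations in class $\alpha$.

Part (1) is a count of dimensions. The reduction of $T_\alpha$ equals $\sum_j d_{\alpha j}\phi_j$. The trace functions of non-isomorphic simple modules of a finite-dimensional algebra over an algebraically closed field are linearly independent (see~\cite[\S 27]{CR}), and (2) follows. By \eqref{eq:trace} with $i=0$, all values of $\tr$ on $\A$ are divisible by $p$, so (2) implies (3).

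By (3), each of the positive integers $\sum_\alpha m_\alpha d_{\alpha j}$ is at least $p$. Hence
$$
mp=\sum_\alpha m_\alpha w_\alpha=\sum_{j=1}^t z_j\sum_\alpha m_\alpha d_{\alpha j} \ge tp,
$$
and $t \le m$. The absolute value of a minor is at most the product of the row sums involved, and the sum of the row $D_\alpha$ is at most $w_\alpha$. A product of at most $m$ positive integers with sum at most $r$ exceeds neither $r^m$ nor $3^{r/3}$. This proves (4).
\end{proof}

%--------------------------------------------------------------------%
\section{Proof of Theorem~\ref{main1}}\label{sec:main1}

Let $\X$ satisfy the assumptions of Theorem~\ref{main1}. We keep the notation of Section~\ref{sec:char}, and put
$$
M=h^2rm^2 \quad\text{and}\quad \cL=\{\alpha : m_\alpha>M\}.
$$
We show first that every multiplicity is either very small or very large. Primitivity will then rule out the small ones.

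\begin{claim1}
The rows $D_\alpha$, $\alpha \in \cL$, are linearly independent over $\Q$.
\end{claim1}
\begin{proof}
Suppose not. Cramer's rule, applied to a minimal dependent set of these rows, gives a non-trivial relation $\sum_{\alpha \in \cL}c_\alpha D_\alpha=0$ whose non-zero coefficients are, up to sign, minors of $D$. Thus $|c_\alpha| \le h$. The functional $\Psi=\sum_{\alpha \in \cL}c_\alpha T_\alpha$ is non-zero by \eqref{eq:orth}, and its values on $\A$ are divisible by $p$ by Lemma~\ref{decomp}(2). So $|\Psi(A_i)| \ge p$ for some $i$, and therefore
$$
\frac{p}{m}=\frac{p^2}{n} \le \|\Psi\|^2=\sum_{\alpha \in \cL}c_\alpha^2\frac{nw_\alpha}{m_\alpha}
<\frac{h^2nr}{M}=\frac{p}{m},
$$
a contradiction.
\end{proof}

\begin{claim2}
For every $\alpha$, either $m_\alpha \le hrM$ or $m_\alpha \ge p/(2h)$.
\end{claim2}
\begin{proof}
We may assume that $\alpha \in \cL$. By Claim~1, $D$ has a non-singular square submatrix $C$ whose rows are indexed by $\cL$. Let $b=|\det C|$, so that $1 \le b \le h$. Restrict the congruence in Lemma~\ref{decomp}(3) to the columns of $C$, and multiply it by the adjugate of $C$. We obtain
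\begin{equation}\label{eq:cramer}
bm_\alpha \equiv \sum_{\beta \notin \cL}e_{\alpha\beta}m_\beta \pmod p \quad \text{for all } \alpha \in \cL,
\end{equation}
where each $e_{\alpha\beta}$ is a minor of $D$ up to sign. The right side of \eqref{eq:cramer} has absolute value at most $hrM$, and $hrM \le p/2$ by \eqref{eq:large}. If the two sides are equal, then $m_\alpha \le hrM$. Otherwise $bm_\alpha \ge p-hrM \ge p/2$.
\end{proof}

The next claim uses the rank bound for entrywise products that underlies the absolute bound, see~\cite{CGS} and~\cite[\S 2.3]{BCN}.

\begin{claim3}
$m_\alpha \ge p/(2h)$ for every $\alpha \ge 1$.
\end{claim3}
\begin{proof}
Let $E$ be the sum of the idempotents $E_\chi$ with $m_\chi \le hrM$. These characters form a union of classes, so $E$ is a symmetric matrix in $\Q\A$. Let $W \le \R^\Omega$ be its image. Then $W$ contains the constant functions, and
$$
\dim W \le hrM \sum_\alpha w_\alpha \le h^3r^3m^2<n.
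$$
If $\{v_x\}$ is an orthonormal basis of $W$, then
$$
E=\sum_x v_xv_x^T \quad\text{and}\quad E \circ E=\sum_{x,y}(v_x \circ v_y)(v_x \circ v_y)^T.
$$
Thus the image of $E \circ E$ is spanned by the products $v_x \circ v_y$, and by \eqref{eq:large},
$$
\rk(E \circ E) \le h^6r^6m^4<p/(2h).
$$
Since $E \circ E \in \Q\A$, it follows from \eqref{eq:rank} and Claim~2 that $\rho_\chi(E \circ E)=0$ whenever $m_\chi>hrM$. In other words, the image of $E \circ E$ lies in $W$.

We have shown that $W$ is a unital subalgebra of $\R^\Omega$ under pointwise multiplication. Hence it consists of the functions that are constant on the classes of some equivalence relation. The $(\omega,\omega')$-entry of the projection $E$ is non-zero exactly when $\omega$ and $\omega'$ are equivalent. As $E \in \Q\A$, the equivalence relation is a union of relations of $\X$. By primitivity $\dim W \in \{1,n\}$, and so $\dim W=1$. The assertion now follows from Claim~2.
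\end{proof}

By Claim~3, $\cL=\{1,\ldots,s\}$. Put $a_\alpha=e_{\alpha 0}$. Then \eqref{eq:cramer} reads
\begin{equation}\label{eq:mult}
bm_\alpha \equiv a_\alpha \pmod p, \quad |a_\alpha| \le h \qquad (1 \le \alpha \le s),
\end{equation}
and part (1) of the theorem is proved.

The entries of the vector $bD_0+\sum_{\alpha \ge 1}a_\alpha D_\alpha$ are divisible by $p$, by \eqref{eq:mult} and Lemma~\ref{decomp}(3). Their absolute values are at most $hr<p$. Therefore
\begin{equation}\label{eq:relation}
bD_0+\sum_{\alpha=1}^s a_\alpha D_\alpha=0.
\end{equation}
Define
$$
\Phi=\sum_{\alpha=1}^s a_\alpha T_\alpha, \qquad x_i=\Phi(A_i), \qquad K=2h^3rm.
$$
By \eqref{eq:orth} and Claim~3 we have $\|\Phi\|^2 \le h^2nr \cdot 2h/p=K$. Together with \eqref{eq:relation} and Lemma~\ref{decomp}(2), this gives integers $u_i$ such that
\begin{equation}\label{eq:val}
bk_i=u_ip-x_i \quad\text{and}\quad x_i^2 \le Kk_i \qquad (0 \le i \le d).
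\end{equation}

The last claim follows the classical argument on the growth of the subdegrees of a primitive group, see~\cite[\S 17]{Wbook}.

\begin{claim4}
$u_i \ge 1$ and $k_i \ge p/(2h)$ for every $i \ge 1$.
\end{claim4}
\begin{proof}
If $u_i=0$, then $k_i^2 \le x_i^2 \le Kk_i$, so $k_i \le K$. By \eqref{eq:large}, $|x_i| \le \sqrt{Kmp} \le p/2$ for every $i$. So if $u_i \ne 0$, then $u_i \ge 1$ and $bk_i \ge p/2$. In particular, every valency is at most $K$ or at least $p/(2h)$.

Let $R$ be the union of the relations of valency at most $K$. It is reflexive and symmetric. If $k_i,k_j \le K$ and $p_{ij}^l>0$, then $k_l \le k_ik_j \le K^2<p/(2h)$ by \eqref{eq:large}, and so $k_l \le K$. Thus $R$ is an equivalence relation, and its classes have size at most $rK<n$. By primitivity $R=R_0$. Hence $u_i \ne 0$ for $i \ge 1$.
\end{proof}

This proves part (2). For part (3) we use the argument of Gowers~\cite{G}. Let $B_i=A_i-k_iJ/n$. The matrix $B_i^TB_i \in \Q\A$ is positive semidefinite, it has trace at most $nk_i$, and the principal character vanishes on it. By Claim~3, each of its non-zero eigenvalues has multiplicity at least $p/(2h)$. So the operator norm of $B_i$ satisfies
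\begin{equation}\label{eq:op}
\|B_i\|_{\mathrm{op}}^2 \le 2hmk_i.
\end{equation}
Let $i,j,l \ge 1$. Then
$$
nk_lp_{ij}^l=\tr(A_iA_jA_l^T)=k_ik_jk_l+\tr(B_iB_jB_l^T),
$$
and the Cauchy--Schwarz inequality gives
$$
|\tr(B_iB_jB_l^T)| \le \|B_i\|_{\mathrm{op}}\sqrt{nk_j}\sqrt{nk_l} \le n\sqrt{2hm\,k_ik_jk_l}.
$$
The last expression is at most $k_ik_jk_l/2$, because $k_ik_jk_l \ge p^3/(8h^3) \ge 8hmn^2$ by Claim~4 and \eqref{eq:large}. Part (3) follows, and Theorem~\ref{main1} is proved.

%--------------------------------------------------------------------%
\section{Proof of Theorems~\ref{main2} and~\ref{main3}}\label{sec:main2}

We begin with the schemes in which the non-principal characters are algebraically conjugate, that is, $s=1$. The first assertion of the next lemma is due to Hanaki and Uno~\cite{HU}. We include its short proof.

\begin{lem}\label{L1}
If $s=1$, then $\X$ is commutative and $k_1=\cdots=k_d=m_1$. If, in addition, $n \equiv 2 \pmod 4$, then $d=1$.
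\end{lem}
\begin{proof}
Write $f=m_1$. We have $n-1=fw_1$, and $k_i=-fT_1(A_i)$ for $i \ge 1$ because $\tr A_i=0$. Thus $k_i \ge f$, and so $d \le w_1$. On the other hand, $w_1=\sum\chi(I) \le \sum\chi(I)^2=d$, where both sums run over the non-principal characters. So equality holds throughout, all characters have degree $1$, and $k_i=f$ for $i \ge 1$.

Let $n \equiv 2 \pmod 4$. Then $d$ and $f$ are odd. In particular, some non-principal character is real-valued, and so it vanishes on every $A_i-A_i^T$. Its conjugates and the principal character do the same. Hence all $A_i$ are symmetric.

For $l \ge 1$, the number $k_lp_{ii}^l=k_ip_{il}^i$ is twice the number of $R_l$-edges inside the $R_i$-neighbourhood of a point. As all valencies are odd, we get $A_i^2 \equiv I \pmod{2\A}$, and so $Y^2 \equiv T_0(Y)I \pmod{2\A}$ for all $Y \in \A$. Consequently, the ideal $\mathcal{I}=\{Y \in \A : T_0(Y)=0\}$ is closed under the map $Y \mapsto Y^2/2$.

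Let $v$ be an extension of the $2$-adic valuation to the algebraic numbers, with $v(2)=1$. Let $\nu$ be the least value of $v(\chi(Y))$ over all irreducible characters $\chi$ and all $Y \in \mathcal{I}$. This minimum is finite, and it is attained on a basis of $\mathcal{I}$. By the previous paragraph $2\nu-1 \ge \nu$, so $\nu \ge 1$. It follows that $4$ divides $\tr(YZ)$ for all $Y,Z \in \mathcal{I}$. If $d \ge 3$, then $Y=A_1-A_2$ and $Z=A_1-A_3$ give $\tr(YZ)=nf \equiv 2 \pmod 4$, a contradiction. Thus $d=1$.
\end{proof}

The remaining schemes will be counted by showing that one of their valencies divides the value of a polynomial at an integer of size about $\sqrt{n}$. The polynomial comes from the following lemma.

\begin{lem}\label{L2}
For every $N \ge 1$ there is an integer $e \ge 1$ with the following property. Let $\mu_1,\ldots,\mu_N,\theta_1,\ldots,\theta_N$ be elements of a commutative ring such that
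\begin{equation}\label{eq:powersums}
\sum_{c=1}^N \mu_c\theta_c^j=0 \qquad (1 \le j \le N).
\end{equation}
For $S \subseteq \{1,\ldots,N\}$ put $\mu_S=\sum_{c \in S}\mu_c$, and let $\Pi=\prod_{S \ne \emptyset}\mu_S$. Then $(\Pi y)^e=0$ for every integral linear combination $y$ of $\theta_1,\ldots,\theta_N$.
\end{lem}
\begin{proof}
It is enough to work in the quotient of the polynomial ring $\Z[\mu_1,\ldots,\mu_N,\theta_1,\ldots,\theta_N]$ by the relations \eqref{eq:powersums}, and to show that the ideal generated by $\Pi\theta_1,\ldots,\Pi\theta_N$ is nilpotent there. This holds if each generator lies in every prime ideal. So we have to show that, in a field, \eqref{eq:powersums} implies that $\Pi=0$ or $\theta_1=\cdots=\theta_N=0$.

Let $\eta_1,\ldots,\eta_q$ be the distinct non-zero values among the $\theta_c$, and suppose that $q \ge 1$. Let $S_l=\{c : \theta_c=\eta_l\}$. Then $\sum_{l=1}^q\mu_{S_l}\eta_l^j=0$ for $1 \le j \le q$. The matrix $(\eta_l^j)$ is non-singular, so $\mu_{S_1}=0$ and $\Pi=0$.
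\end{proof}

From now on in this section, $Y \ll Z$ means that $|Y|$ is at most $Z$ times a constant that depends only on $r$ (and on $\delta$, once $\delta$ has been chosen). The next two lemmas are proved under the following assumptions.

\begin{hypo}\label{hypo}
$\X$ is a primitive scheme of rank $r$ and order $n=mp$ with $s \ge 2$. Here $p$ is a prime and $p \ge Cm^5$, where $C=C(r)$ is a sufficiently large constant.
\end{hypo}

Since $h \le 3^{r/3}$, the inequality \eqref{eq:large} holds, and we may use the notation and the results of Section~\ref{sec:main1}. By \eqref{eq:mult} we can write
\begin{equation}\label{eq:lambda}
bm_\alpha=\lambda_\alpha p+a_\alpha \qquad (1 \le \alpha \le s)
\end{equation}
with integers $\lambda_\alpha$. It follows from Claims~3 and~4 and from \eqref{eq:val} that
\begin{equation}\label{eq:sizes}
1 \le \lambda_\alpha \le 2hm, \qquad 1 \le u_i \le 2hm, \qquad x_i \ll \sqrt{mn}
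\qquad (\alpha,i \ge 1).
\end{equation}

\begin{lem}\label{L3}
Assuming Hypothesis~\ref{hypo}, there is an index $i \ge 1$ with $\sqrt{p/m^3} \ll |x_i|$.
\end{lem}
\begin{proof}
By \eqref{eq:relation} and Lemma~\ref{decomp}(1), $\Phi(I)=-b$. Let $\alpha \ge 1$. By \eqref{eq:orth} we have $\ip{\Phi}{T_\alpha}=a_\alpha nw_\alpha/m_\alpha$. Separating the term $i=0$ in this inner product and using \eqref{eq:lambda}, we get
\begin{equation}\label{eq:inner}
\sum_{i=1}^d x_i\frac{T_\alpha(A_i)}{k_i}
=\frac{w_\alpha}{m_\alpha}\big((a_\alpha m+\lambda_\alpha)p+a_\alpha\big).
\end{equation}

\noindent{\bf Case~1.} $a_\alpha m+\lambda_\alpha \ne 0$ for some $\alpha \ge 1$.
\medskip

The right side of \eqref{eq:inner} has absolute value at least $(p-h)/n \ge 1/(2m)$. By \eqref{eq:orth} and Theorem~\ref{main1},
$$
\frac{|T_\alpha(A_i)|}{k_i} \le \sqrt{\frac{nw_\alpha}{m_\alpha k_i}} \ll \sqrt{\frac{m}{p}}
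\qquad (i \ge 1).
$$
The lemma follows in this case.
\medskip

\noindent{\bf Case~2.} $a_\alpha m+\lambda_\alpha=0$ for all $\alpha \ge 1$.
\medskip

We show that this case does not occur. All $a_\alpha$ are negative, so \eqref{eq:relation} expresses $bD_0$ as a combination of $D_1,\ldots,D_s$ with positive coefficients. By Lemma~\ref{decomp}(1), the row $D_0$ has a single non-zero entry. This entry is $1$, and it lies in a column $j$ with $z_j=1$. Therefore $D_\alpha=w_\alpha D_0$ for all $\alpha$. By Lemma~\ref{decomp}(2), the functionals
$$
\Psi_\alpha=(w_\alpha T_0-T_\alpha)/p
$$
take integer values on $\A$.

Next, \eqref{eq:lambda} becomes $bm_\alpha=(1-n)a_\alpha$. So for $i \ge 1$ we have
$$
0=b\tr A_i=bk_i+(1-n)x_i.
$$
Thus $1 \le x_i \le b<p$ and $bk_i \equiv -x_i \pmod p$, which shows that no valency is divisible by $p$.

We can now finish as in~\cite{HU}. By its definition, $\ip{\Psi_1}{\Psi_2}$ is a rational number whose denominator is prime to $p$. But \eqref{eq:orth} gives $\ip{\Psi_1}{\Psi_2}=w_1w_2m/p$, where $w_1$, $w_2$ and $m$ are all less than $p$. This is a contradiction.
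\end{proof}

Let $N=w_1+\cdots+w_s$, so that $N \le r-1$. Fix a sequence $\alpha(1),\ldots,\alpha(N)$ in which each $\alpha \ge 1$ occurs $w_\alpha$ times. For $S \subseteq \{1,\ldots,N\}$, let
$$
\lambda_S=\sum_{c \in S}\lambda_{\alpha(c)} \quad\text{and}\quad a_S=\sum_{c \in S}a_{\alpha(c)}.
$$

\begin{lem}\label{L4}
Assuming Hypothesis~\ref{hypo}, let $i$ be as in Lemma~\ref{L3} and $e$ as in Lemma~\ref{L2}. Then the integer
$$
Q=x_i\prod_{S \ne \emptyset}(\lambda_Sx_i+u_ia_S)
$$
is non-zero, and $k_i$ divides $Q^e$.
\end{lem}
\begin{proof}
We have $\lambda_S \ge 1$ and $u_ia_S \ll m$, while $\sqrt{C}\,m \ll |x_i|$ by Lemma~\ref{L3}. The implied constants do not depend on $C$. So $Q \ne 0$ if $C$ is large enough.

List the eigenvalues of the matrices $\rho_\chi(A_i)$, for all non-principal $\chi$, as $\theta_1,\ldots,\theta_N$, in such a way that $\theta_c$ comes from a character in class $\alpha(c)$. Put $\mu_c=m_{\alpha(c)}$. By \eqref{eq:trace}, for every $j \ge 1$,
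$$
\sum_{c=1}^N\mu_c\theta_c^j=\tr(A_i^j)-k_i^j \equiv 0 \pmod{k_i}.
$$
Also, $x_i=\sum_c a_{\alpha(c)}\theta_c$. We apply Lemma~\ref{L2} in the ring of algebraic integers modulo $k_i$. It shows that the rational number $(\Pi x_i)^e/k_i$ is an algebraic integer, so $k_i$ divides $(\Pi x_i)^e$.

Finally, \eqref{eq:lambda} and \eqref{eq:val} give
$$
u_ib\,\mu_S=\lambda_Su_ip+u_ia_S \equiv \lambda_Sx_i+u_ia_S \pmod{k_i}.
$$
Hence $Q$ is congruent modulo $k_i$ to a multiple of $\Pi x_i$, and $k_i$ divides $Q^e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\delta=\min\{1/7,\varepsilon/(r+3)\}$. In view of Lemma~\ref{L1}, we have to count the integers $n=mp \le X$, with $p$ a prime and $p>n^{1-\delta}$, that are the order of a primitive scheme of rank at most $r$ with $s \ge 2$. The count below is valid for each of the possible ranks, so we may assume that the rank equals $r$.

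We have $m<n^\delta \le X^\delta$ and $p/m^5>n^{1-6\delta} \ge n^{1/7}$. So Hypothesis~\ref{hypo} holds for all but finitely many $n$. Let $i$ be as in Lemma~\ref{L3}, and consider the data
$$
N,\ b,\ (a_{\alpha(c)})_{c \le N}; \qquad m,\ u_i,\ (\lambda_{\alpha(c)})_{c \le N}; \qquad x_i.
$$
By \eqref{eq:mult} and \eqref{eq:sizes}, the numbers of possibilities for these three groups of data are $O(1)$, $O(X^{(r+1)\delta})$ and $O(X^{(1+\delta)/2})$, respectively.

The data determine the non-zero integer $Q^e$ of Lemma~\ref{L4}, whose absolute value is bounded by a fixed power of $X$. By the divisor bound, $Q^e$ has $O(X^\delta)$ divisors, and $k_i$ is one of them. The data and $k_i$ together determine $p=(bk_i+x_i)/u_i$, and hence $n$. So the number of the integers $n$ in question is
$$
O\big(X^{1/2+(r+3)\delta}\big)=O\big(X^{1/2+\varepsilon}\big).
$$
The last sentence of the theorem follows because, for fixed $m$, we have $p>(mp)^{1-\delta}$ for all large $p$.
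\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Take $\varepsilon=1/4$, and let $\delta \le 1/7$ be as in the proof of Theorem~\ref{main2}. Consider the integers $n=mp$ with $p$ a prime, $X/2<n \le X$, $m \equiv 2 \pmod 4$ and $m \le X^{\delta/2}$. If $X$ is large, then $p>n^{1-\delta}>\sqrt{n}$. Thus $n$ determines $m$ and $p$, and $n \equiv 2 \pmod 4$. By the prime number theorem, for large $X$ the number of these integers is at least
$$
\sum_m\frac{X}{3m\log X} \ge cX
$$
for some constant $c=c(\delta)>0$. By Theorem~\ref{main2}, only $O(X^{3/4})$ of them are the order of a primitive scheme of rank between $3$ and $r$.
\end{proof}

%--------------------------------------------------------------------%
\section{Proof of Theorem~\ref{main4}}\label{sec:main4}

We write $b_i$ and $c_i$ for the usual intersection numbers of a distance-regular graph $\G$, and $\G_i(x)$ for the set of vertices at distance $i$ from $x$. Two known results will be needed.

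\begin{thm}[\cite{P}]\label{Pyber}
A distance-regular graph with $n$ vertices and valency at least $3$ has diameter at most $5\log_2 n$.
\end{thm}

\begin{thm}[{\cite[\S\S 4.1 and 4.2]{BCN}}]\label{Smith}
Let $\G$ be an imprimitive non-bipartite distance-regular graph of valency $k \ge 3$ and diameter $d \ge 3$. Then $\G$ is antipodal, and its antipodal classes have size at most $k$. Its folded graph is a primitive distance-regular graph of valency $k$ and diameter $\lfloor d/2 \rfloor$. If $d \ge 4$, then $b_2 \ge c_2$.
\end{thm}

\begin{lem}\label{L5}
Let $\G$ be a primitive distance-regular graph of diameter $d \ge 3$ and valency at least $3$, with $mp$ vertices, where $p$ is a prime. Then
$$
p \le 2 \cdot 3^{7(d+1)/3}(d+1)^6m^4 \quad\text{and}\quad
p \le 2m^4\big(1+5\log_2(mp)\big)^{7m+6}.
$$
In particular, $p$ is bounded in terms of $m$.
\end{lem}
\begin{proof}
The distance relations of $\G$ form a primitive scheme of rank $r=d+1$ in which $p_{11}^3=0$. By Theorem~\ref{main1}(3), the inequality \eqref{eq:large} fails. The first bound now follows from $h \le 3^{r/3}$. The second follows from $h \le r^m$ and Theorem~\ref{Pyber}.
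\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Let $\G$ be a non-bipartite distance-regular graph with $n=mp$ vertices, valency $k \ge 3$ and diameter $d$, where $p$ is large in terms of $m$. If $d=1$, or if $d=2$ and $\G$ is imprimitive, then (1) holds. If $d \ge 3$, then $\G$ is imprimitive by Lemma~\ref{L5}, and so it is antipodal by Theorem~\ref{Smith}. For $d=3$ this gives (4). Two cases remain.
\medskip

\noindent{\bf Case~1.} $d=2$ and $\G$ is primitive.
\medskip

Suppose that $\G$ is not a conference graph. Then the eigenvalues $\theta,\tau \ne k$ of its adjacency matrix $A$ are integers, and $(k-\theta)(k-\tau)=nc_2$ (see~\cite[\S 1.3]{BCN}). We name them so that $k-\theta=up$ for an integer $u$. Both $\G$ and its complement are connected, so $0<k-\theta<n$. Thus $1 \le u \le m-1$.

Let $g$ be the multiplicity of $\tau$. Computing the traces of $A-\theta I$ and $(A-\theta I)^2$, we find that
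\begin{equation}\label{eq:srg}
g(\theta-\tau)=p(m\theta+u) \quad\text{and}\quad
u^2p^2+g(\theta-\tau)^2=mp\,(up+\theta+\theta^2).
\end{equation}
The scheme of $\G$ has rank $3$, so $h \le 3$. By \eqref{eq:op}, $0<|\theta-\tau| \le 2\sqrt{6mn}<p$. The first equation in \eqref{eq:srg} therefore shows that $g=jp$, where $1 \le j \le m-1$, and that $j(\theta-\tau)=m\theta+u$. Substituting these into the second equation gives \eqref{eq:quadratic}. So (3) holds.
\medskip

\noindent{\bf Case~2.} $d \ge 4$ and $\G$ is antipodal.
\medskip

We derive a contradiction. Let $q$ be the size of the antipodal classes, and let $\Delta$ be the folded graph. Then $q \le k<n/q$, so $q<\sqrt{n}<p$, and hence $q$ divides $m$. The graph $\Delta$ is primitive, it has $(m/q)p$ vertices, and its diameter is at least $2$. By Lemma~\ref{L5}, it is strongly regular. By Theorem~\ref{main1}, $k \ge p/6$, and two distinct non-adjacent vertices of $\Delta$ have at least $k^2/(2n) \ge p/(72m)$ common neighbours. Lifting paths of length $2$ to $\G$ shows that they have at most $qc_2$ common neighbours, where $c_2$ refers to $\G$. Therefore
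$$
b_2 \ge c_2 \ge p/(72m^2).
$$

Choose vertices $x,y$ at distance $2$ in $\G$, and let
$$
U=\G_1(y) \cap \G_1(x) \quad\text{and}\quad V=\G_1(y) \cap \G_3(x).
$$
Then $|U|=c_2$, $|V|=b_2$, and no edge of $\G$ joins $U$ to $V$. The folding map is injective on $\G_1(y)$. No edge of $\Delta$ joins the images of $U$ and $V$ either. Indeed, such an edge would give vertices $z \in U$ and $z' \in V$, and a neighbour $z''$ of $z$ in the antipodal class of $z'$. The distance from $z'$ to $z''$ is at most $3<d$, so $z''=z'$, which is impossible.

Now evaluate the adjacency matrix of $\Delta$, as a bilinear form, on the characteristic vectors of the two images. By \eqref{eq:op}, applied to the scheme of $\Delta$, we obtain
$$
0 \ge \frac{k\,b_2c_2}{n}-\sqrt{6mk\,b_2c_2}.
$$
Thus $k\,b_2c_2 \le 6m^3p^2$. The left side is at least $p^3/(6 \cdot 72^2m^4)$, so this fails for large $p$.
\end{proof}

%--------------------------------------------------------------------%
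\end{document}
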